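\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\beps}{\bar{\epsilon}}
\newcommand{\Rev}{\mathit{Rev}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\SC}{\mathit{SC}}
\newcommand{\MC}{\mathit{MC}}

\begin{document}

\title{The Sample and Menu Complexity of Pricing with Correlated Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller with $m$ items faces one buyer, whose values lie in $[1,H]$ and may be arbitrarily correlated. Dughmi, Han and Nisan showed that approximately optimal revenue then requires exponentially many samples and menu entries. For \emph{monotone} valuations, where all types rank the items in the same order, they gave a quasi-polynomial upper bound. It has remained open whether a polynomial suffices for this class.

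We show that it does not, and we find the exponent. For large $m$, both complexities are $m^{\Theta(\eps^{-2}\log H)}$ for a $(1+\eps)$-approximation with small $\eps$, and $m^{\Theta((\log H)/c)}$ for a $c$-approximation with $2\le c\ll\log H$. These bounds follow from a characterization that covers \emph{every} valuation class closed under scaling. One combinatorial parameter of the class bounds both complexities from below and from above, up to a constant factor in its scale and factors polynomial in $H/\eps$ (and logarithmic factors for menus). The upper bound on samples is attained by a single learning algorithm that does not depend on the class.

\medskip
\noindent{\bf Keywords:} mechanism design, sample complexity, menu complexity, correlated values, monotone valuations
\end{abstract}

\section{Introduction}

A basic task in Bayesian mechanism design is to maximize the revenue from one buyer. The seller has $m$ items (or, more generally, outcomes), the buyer receives at most one of them, and the buyer's value vector $v$ is drawn from a prior $\cD$. A truthful mechanism is a \emph{menu} of lotteries with prices. In practice the seller sees only samples from $\cD$ and can post only a menu of limited size, so he needs to know how many samples and how many entries are enough.

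Dughmi, Han and Nisan \cite{DHN} studied this question for arbitrary priors on $[1,H]^m$. They asked what approximation is possible with complexity polynomial in $m$ and $H$, and answered the question for unrestricted valuations. A single price for all items gives an $O(\log H)$-approximation, and an $o(\log H)$-approximation needs complexity exponential in $m$.

Valuations usually have some structure, however. If the items are qualities of a product, ad slots or quantities of a good, then every type satisfies $v_1\le\dots\le v_m$. For such \emph{monotone} valuations, \cite{DHN} obtains a $(1-\eps)$ fraction of the optimal revenue with $m^{O((\log^3H+\log^2(1/\eps))/\eps^2)}$ entries and samples, and gives no lower bound. To our knowledge this bound has not been improved, and a polynomial bound has not been ruled out. Nor is there a general criterion, like the VC dimension in classification, that tells \emph{which valuation classes allow nearly optimal revenue from few samples}. We resolve both problems.

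\subsection{Main Results}

Normalize each valuation so that its best item has value 1. We call a set of valuations a \emph{$\delta$-niche family} if each member has a lottery that it values at least $\delta$ more than every other member does. The \emph{niche number} $N(\delta)$ of a class is the largest size of such a family in the class. This number involves neither prices nor priors. For approximation ratio $1+\eps$, where $\eps$ may be small or large, the relevant scale is
$$\theta=\frac{\min\{\eps,\eps^2\}}{1+\ln H}.$$
Theorems \ref{thm:lower} and \ref{thm:samples} show that, for every class closed under scaling and every $\theta\le1/2000$,
$$\frac{\min\{\eps,1\}}{2(1+\ln H)}\cdot N(2000\,\theta)\ \le\ \mbox{sample complexity}\ \le\ \tilde O\big(H\theta^{-4}\cdot N(\theta/2000)\big).$$
Neither side depends on $m$ except through $N$. Theorems \ref{thm:lower} and \ref{thm:menus} give similar bounds for the menu size. It then remains to estimate $N$, which we do for the classes in Table \ref{tab:main}.

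\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
Valuations & Samples & Menu size\\
\hline
Monotone, $m$ items & $m^{\Theta(1/\theta)}$ & $m^{\Theta(1/\theta)}$\\
\hline
Decreasing marginal values, $m$ units & $(\log m)^{\Theta(1/\theta)}$ & $(\log m)^{\Theta(1/\theta)}$\\
\hline
Single-minded, partial order of width $k$ & $\tilde\Theta(k)$ & $O(k)$\\
\hline
Submodular, $g$ goods & $2^{2^{\Theta(g)}}$ & $2^{2^{\Theta(g)}}$\\
\hline
\end{tabular}
\caption{Bounds for small $\theta$. The first two rows assume that $m$ is large, as specified in Theorems \ref{thm:monotone} and \ref{thm:concave}. The last two rows treat $H$ and $\eps$ as constants.}
\label{tab:main}
\end{table}

The first row answers the question of \cite{DHN} for monotone valuations. When $H=m$, polynomially many samples or entries give no better than an $\Omega(\log H)$-approximation, so they beat a single price by at most a constant factor in the worst case. Even for constant $H$, the exponent must grow as $\eps^{-2}$. On the positive side, the $\log^3H$ in the exponent of \cite{DHN} drops to $\log H$.

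\subsection{Discussions}

\subparagraph*{Samples and Menus.}
It is shown in \cite{DHN} that succinct mechanisms can be learned from few samples. Corollary \ref{cor:equiv} gives a converse for explicit menus: if a class can be learned from few samples by any algorithm, then small menus are nearly optimal for it.

\subparagraph*{Hidden Scales.}
Our hard instances multiply well-separated valuations by independent equal-revenue scales. This idea is from \cite{DHN} and goes back to \cite{BCKW}. In those constructions different types desire nearly disjoint sets of items, which is impossible for monotone valuations. We show that a separation of order $\eps^2/\log H$ is enough. Such a separation lets an informed seller implement exactly a one-dimensional mechanism that is only approximately truthful. Balseiro, Besbes and Castro \cite{BBC} showed that relaxing the incentive constraints by $\delta$ can gain nearly $\sqrt\delta$ when the revenue curve is nearly flat. Lemma \ref{lem:informed} uses a discrete version of this effect.

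\subparagraph*{Discounting.}
Lowering all prices by a common factor is a standard way to make a menu robust. It is attributed to Nisan and appears in \cite{BBHM}. Chawla, Teng and Tzamos \cite{CTT19} relate revenue to the change in the buyer's utility when prices are scaled. Hart and Nisan \cite{HN25} show that the discounted empirical optimum is nearly optimal once the empirical distribution is close to the prior in Wasserstein distance. For $\eps\le1$ we use the same algorithm. Our analysis needs only the convergence of the buyer's expected utility, uniformly over all menus, and this is what makes it match the lower bound.

\subsection{Other Related Works}

The sample complexity of single-parameter auctions is known up to logarithmic factors \cite{GHZ}, and polynomially many samples suffice when item values are bounded and independent \cite{GW}. For correlated values, \cite{MR,BSV} bound the number of samples needed to compete with restricted classes of mechanisms. Our benchmark is the unrestricted optimum.

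Menu complexity was introduced in \cite{HN19}. It has been studied for independent items \cite{BGN}, for buy-many mechanisms \cite{CTT20}, and for the FedEx problem and its extension to partial orders \cite{FGKK,SSW,DGSSW}. For monotone valuations, \cite{CRTT} shows that item pricing is a constant approximation to the best \emph{buy-many} mechanism. Our lower bound shows that no small menu has such a guarantee against the usual optimum.

\subsection{Future Directions}

We have not optimized the constant 2000 or the polynomial factors. Our results concern one buyer, and it would be interesting to find a matching characterization for several independent buyers. Our lower bounds also use closure under scaling, and we do not know the right parameter for classes without this property.

\section{Preliminaries}

\subsection{Bayesian Pricing}

A \emph{valuation} is a vector $v\in\bR_{\ge0}^m$, and we write $\|v\|=\max_jv_j$. A \emph{lottery} is a vector $x\in\bR^m_{\ge0}$ with $\sum_jx_j\le1$, and its value is $v\cdot x$. Combinatorial valuations are included by treating each bundle as an item. A \emph{class} is a set $\cV\ne\emptyset$ of nonzero valuations that is closed under multiplication by positive scalars. A \emph{prior} is a distribution $\cD$ on $\cV_H=\{v\in\cV:1\le\|v\|\le H\}$. Throughout the paper,
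$$H\ge2,\qquad L=1+\ln H,\qquad \beps=\min\{\eps,1\},\qquad \theta=\eps\beps/L\le1/2000 .$$

A \emph{menu} $\cM$ is a finite set of entries $(x,p)$, each consisting of a lottery and a price $p\ge0$. It always contains the null entry $(0,0)$, which does not count toward its size. The buyer's utility is $u_\cM(v)=\max_{(x,p)\in\cM}(v\cdot x-p)$. He chooses a maximizer of highest price, with a fixed rule for remaining ties, and $p_\cM(v)$ denotes his payment. Let $\Rev(\cM;\cD)=\bE_{v\sim\cD}\,p_\cM(v)$ and $\OPT(\cD)=\sup_\cM\Rev(\cM;\cD)$. It is standard that this equals the supremum over all truthful and individually rational mechanisms \cite{DHN,HN19}.

The \emph{uniform price} $p$ offers every item at price $p$ and earns $p\Pr[\|v\|\ge p]$. Let $B$ be the revenue of the best uniform price, and let $\mu=\bE\|v\|$. Then
\begin{equation}\label{eq:welfare}
1\le B\le\OPT(\cD)\qquad\mbox{and}\qquad 1\le\mu=1+\int_1^H\Pr[\|v\|\ge p]\,dp\le LB .
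\end{equation}

For $\lambda\in(0,1)$, let $\cM^\lambda$ be $\cM$ with all prices multiplied by $1-\lambda$, and let
$$\varphi^\lambda_\cM(v)=\frac{u_{\cM^\lambda}(v)-u_\cM(v)}{\lambda}.$$
We use the discounting argument in the following form.

\begin{lemma}\label{lem:discount}
For all $\cM$, $\lambda$ and $v$, we have $p_\cM(v)\le\varphi^\lambda_\cM(v)\le p_{\cM^\lambda}(v)/(1-\lambda)$.
\end{lemma}
\begin{proof}
Keeping the lottery chosen in $\cM$ shows that $u_{\cM^\lambda}(v)\ge u_\cM(v)+\lambda p_\cM(v)$. If $(x,(1-\lambda)p)$ is chosen in $\cM^\lambda$, then the entry $(x,p)$ shows that $u_\cM(v)\ge u_{\cM^\lambda}(v)-\lambda p$.
\end{proof}

\subsection{Complexity Measures}

The \emph{sample complexity} $\SC(\cV,H,\eps)$ is the least $t$ for which some possibly randomized algorithm maps $t$ independent samples to a menu $\cM$ with $\bE\,\Rev(\cM;\cD)\ge\OPT(\cD)/(1+\eps)$, for every prior $\cD$. The \emph{menu complexity} $\MC(\cV,H,\eps)$ is the least $k$ such that every prior $\cD$ has a menu of size at most $k$ with revenue at least $\OPT(\cD)/(1+\eps)$.

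For $\delta\in(0,1]$, valuations $w^1,\dots,w^n\in\cV$ with $\|w^i\|=1$ form a \emph{$\delta$-niche family} if there are lotteries $x^1,\dots,x^n$ such that
$$w^i\cdot x^i\ge w^j\cdot x^i+\delta\qquad\mbox{for all } j\ne i .$$
The \emph{niche number} $N_\cV(\delta)$ is the largest such $n$. It is at least 1 and non-increasing in $\delta$. It is finite because any two members differ by at least $\delta$ in some coordinate.

\section{Lower Bounds}\label{sec:lower}

In this section we turn an arbitrary niche family into a family of hard priors.

\begin{theorem}\label{thm:lower}
For any class $\cV$, letting $N=N_\cV(2000\,\theta)$,
$$\SC(\cV,H,\eps)\ge\frac{\beps N}{2L}\qquad\mbox{and}\qquad \MC(\cV,H,\eps)=\Omega\left(\frac{\beps^6N}{H^4\ln(2N)\ln(2m)}\right).$$
\end{theorem}

Before proving Theorem \ref{thm:lower}, we construct the priors and establish three lemmas about them. Let $\sigma=500\,\theta\le1/4$. Fix a $4\sigma$-niche family $w^1,\dots,w^N$ with lotteries $x^1,\dots,x^N$.

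\subparagraph*{The parameters.}
We choose $\rho>1$, $J=\lfloor\ln H/\ln\rho\rfloor$ and $\beta$ as follows.
\begin{itemize}
\item \emph{Case A: $\eps\le1/32$.} Let $\rho=1/(1-4\eps)$ and $\beta=1/(2J)$. Then $\ln\rho\le5\eps$, so $J\ge4$. Since $L\le2.5\ln H$, we get $J\ge\frac45\cdot\frac{\ln H}{5\eps}\ge\frac{L}{16\eps}$. Hence $\beta(1-1/\rho)=2\eps/J\le32\,\theta\le\sigma$.
\item \emph{Case B: $\eps>1/32$.} Let $\rho=2$ and $\beta=\sigma$. Here $J\ge L/3$ and $\theta\ge\eps/(32L)$.
\end{itemize}
In both cases
\begin{equation}\label{eq:gain}
\beta\le1/4\qquad\mbox{and}\qquad\beta J(1-1/\rho)\ge2\eps .
\end{equation}

\subparagraph*{The priors.}
Let $s_k=\rho^k\in[1,H]$ for $0\le k\le J$. Let $\kappa\in\{0,\dots,J\}$ be a random \emph{level} with $\Pr[\kappa\ge k]=1/s_k$. For $l<J$, both $s_l\Pr[\kappa=l]$ and $(s_{l+1}-s_l)\Pr[\kappa>l]$ equal $1-1/\rho$, while $s_J\Pr[\kappa=J]=1$. So for all reals $\alpha_l$ and $c_l$,
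\begin{equation}\label{eq:identity}
\bE\Big[s_\kappa\alpha_\kappa-\sum_{l<\kappa}(s_{l+1}-s_l)c_l\Big]=\alpha_J+(1-1/\rho)\sum_{l<J}(\alpha_l-c_l).
\end{equation}
In particular $\bE s_\kappa=1+J(1-1/\rho)\le1+J\ln\rho\le L$. Draw independent copies $\vec\kappa=(\kappa_1,\dots,\kappa_N)$ of $\kappa$, and let $\cD_{\vec\kappa}$ be uniform over the $N$ types $s_{\kappa_i}w^i$.

A menu chosen without knowledge of $\kappa_i$ earns little from type $i$, by the usual one-dimensional argument \cite{Myerson}.

\begin{lemma}\label{lem:uninformed}
For any menu $\cM$ and any $i$, we have $\bE\,p_\cM(s_\kappa w^i)\le1$.
\end{lemma}
\begin{proof}
Let $u_k=u_\cM(s_kw^i)$, and let $\alpha_k\le1$ be the value under $w^i$ of the lottery chosen by $s_kw^i$. Then $u_0\ge0$ and $u_{l+1}\ge u_l+(s_{l+1}-s_l)\alpha_l$. The payment at level $k$ is $s_k\alpha_k-u_k$. By Equation \ref{eq:identity} with $c_l=\alpha_l$, its expectation is at most $\alpha_J$.
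\end{proof}

The key lemma says that a seller who knows the levels does better.

\begin{lemma}\label{lem:informed}
There are $P_0,\dots,P_J\in[0,H]$ with $\bE P_\kappa\ge1+2\eps$ such that $\OPT(\cD_{\vec\kappa})\ge\frac1N\sum_iP_{\kappa_i}$ for every $\vec\kappa$.
\end{lemma}
\begin{proof}
Let $a_k=\frac14+\frac{k}{2J}$ for $k<J$, and let $a_J=1$. Define
$$U_k=\sum_{l<k}(s_{l+1}-s_l)(a_l-\beta)\qquad\mbox{and}\qquad P_k=s_ka_k-U_k .$$
The $a_k$ are increasing and at least $\beta$. So $0\le U_k\le s_ka_k$ and $P_k\in[0,H]$. By Equations \ref{eq:gain} and \ref{eq:identity}, $\bE P_\kappa=1+\beta J(1-1/\rho)\ge1+2\eps$.

Let $y^j$ be the lottery that gives a best item of $w^j$ with certainty. Define
$$z^{j,J}=y^j,\qquad z^{j,k}=\tfrac14x^j+\big(a_k-\tfrac14w^j\cdot x^j\big)y^j\quad\mbox{for }k<J.$$
These are lotteries because $\frac14\le a_k<\frac34$ for $k<J$. We have $w^j\cdot z^{j,k}=a_k$ for all $k$. For $i\ne j$, the inequalities $w^i\cdot y^j\le1$ and $w^i\cdot x^j\le w^j\cdot x^j-4\sigma$ give
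$$w^i\cdot z^{j,k}\le a_k-\sigma\,{\bf I}_{k<J},$$
where ${\bf I}$ is the indicator function.

Consider the menu with entries $(z^{j,\kappa_j},P_{\kappa_j})$ for $j\in[N]$. Fix $i\ne j$, and write $k=\kappa_i$ and $h=\kappa_j$. Type $i$ has utility $U_k\ge0$ from entry $i$. His utility from entry $j$ is at most $U_h+(s_k-s_h)a_h-\sigma s_k{\bf I}_{h<J}$. We show that this is at most $U_k$.

If $h\ge k$, this follows from $U_h-U_k\le(s_h-s_k)a_h$. If $h<k$, then $h<J$, and we must show that
$$U_k-U_h-(s_k-s_h)a_h=\sum_{l=h}^{k-1}(s_{l+1}-s_l)(a_l-a_h-\beta)\ \ge\ -\sigma s_k .$$
In Case A, the terms with $l>h$ are non-negative, since $a_l-a_h\ge1/(2J)=\beta$. The term with $l=h$ equals $-\beta(1-1/\rho)s_{h+1}\ge-\sigma s_k$. In Case B, the sum is at least $-\beta(s_k-s_h)\ge-\sigma s_k$.

Thus entry $i$ is a best choice for type $i$, who therefore pays at least $P_{\kappa_i}$.
\end{proof}

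\begin{lemma}\label{lem:count}
Let $\lambda=\beps/16$, and let $\cF$ be a set of menus with $\ln(|\cF|+1)<2N\lambda^2/H^2$. Then for some $\vec\kappa$, we have $\OPT(\cD_{\vec\kappa})/(1+\eps)\ge1+7\lambda$, while $\Rev(\cM;\cD_{\vec\kappa})<1+\lambda$ for all $\cM\in\cF$.
\end{lemma}
\begin{proof}
For fixed $\cM$, both $\Rev(\cM;\cD_{\vec\kappa})$ and $\frac1N\sum_iP_{\kappa_i}$ are averages of $N$ independent variables in $[0,H]$. By Lemmas \ref{lem:uninformed} and \ref{lem:informed} and Hoeffding's inequality, each of the events $\Rev(\cM;\cD_{\vec\kappa})\ge1+\lambda$ and $\frac1N\sum_iP_{\kappa_i}\le1+2\eps-\lambda$ has probability at most $e^{-2N\lambda^2/H^2}$. So some $\vec\kappa$ avoids all $|\cF|+1$ events. Finally, $\frac{1+2\eps}{1+\eps}\ge1+\beps/2=1+8\lambda$.
\end{proof}

Lemma \ref{lem:count} already gives a lower bound on description length in any fixed language, which is the measure used in \cite{DHN}. Some prior requires $\Omega(\beps^2N/H^2)-O(1)$ bits.

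\begin{proof}[Proof of Theorem \ref{thm:lower}]
Run a learner with $t$ samples on $\cD_{\vec\kappa}$ for random $\vec\kappa$. The indices of the sampled types are independent of $\vec\kappa$, and a given index $i$ is sampled with probability at most $t/N$. If it is sampled, type $i$ pays at most $s_{\kappa_i}$, whose conditional mean is at most $L$. If it is not, the output menu is conditionally independent of $\kappa_i$, and Lemma \ref{lem:uninformed} applies. So the expected revenue is at most $1+tL/N$. By Lemma \ref{lem:informed}, a successful learner earns at least $\frac{1+2\eps}{1+\eps}\ge1+\beps/2$. This proves the first bound.

For the second bound, let $k=\MC(\cV,H,\eps)\ge1$, $\lambda=\beps/16$, $\eta=\lambda^2/(4H)$ and $T=\lceil\eta^{-2}\ln(2N)\rceil$. We sparsify lotteries by sampling, as in \cite{Althofer}. For any lottery $x$, Hoeffding's inequality and a union bound show that, with positive probability, the empirical distribution $x'$ of $T$ draws from $x$ satisfies $|w^i\cdot(x-x')|\le\eta$ for all $i$.

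Given a menu $\cM$ of size at most $k$, delete the entries priced above $H$, which are never chosen. Replace each remaining lottery by such an $x'$, and round each price down to a multiple of $\eta H$. Call the result $\cM_1$. On every type $s_lw^i$, the utilities under $\cM$ and $\cM_1$ differ by at most $2\eta H$, and so do those under $\cM^\lambda$ and $\cM_1^\lambda$. Hence $\varphi^\lambda_{\cM_1}\ge\varphi^\lambda_\cM-\lambda$ on these types. By Lemma \ref{lem:discount}, for every $\vec\kappa$,
$$\Rev(\cM_1^\lambda;\cD_{\vec\kappa})\ge(1-\lambda)\big(\Rev(\cM;\cD_{\vec\kappa})-\lambda\big).$$
Let $\cF$ be the set of all menus $\cM_1^\lambda$ obtained in this way. Then $|\cF|\le((m+1)^T(1+1/\eta))^k$.

Suppose that Lemma \ref{lem:count} applies to $\cF$. For the $\vec\kappa$ it provides, some menu of size at most $k$ earns at least $1+7\lambda$. Then some menu in $\cF$ earns at least $(1-\lambda)(1+6\lambda)>1+\lambda$, a contradiction. Therefore $2N\lambda^2/H^2\le\ln(|\cF|+1)=O(kT\ln(2m))$, which is the second bound.
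\end{proof}

\section{Upper Bounds for General Classes}\label{sec:upper}

We now prove upper bounds in terms of the niche number at a constant multiple of the same scale. In this section we fix a class $\cV$ and a prior $\cD$, and we set
$$\gamma=\theta/2000,\qquad\lambda=\beps/4,\qquad N=N_\cV(\gamma),\qquad d=9LN/\gamma^2 .$$
We write $f_\cM(v)=u_\cM(v)/\|v\|\in[0,1]$ for the normalized utility.

\subsection{Two Common Steps}

The first lemma limits the number of types that can each have a private entry.

\begin{lemma}\label{lem:private}
Let $v^1,\dots,v^n\in\cV_H$ and $r_1,\dots,r_n\in[0,1]$. Suppose that for each $i$ there is an entry $(x^i,p_i)$ with
$$v^i\cdot x^i-p_i\ge(r_i+2\gamma)\|v^i\|\qquad\mbox{and}\qquad v^j\cdot x^i-p_i\le r_j\|v^j\|\quad\mbox{for all }j\ne i.$$
Then $n\le d$.
\end{lemma}
\begin{proof}
Write $v^i=s_iw^i$ with $s_i=\|v^i\|$. Group the indices by the pair $(\lfloor2r_i/\gamma\rfloor,\lfloor\log_{1+\gamma/2}s_i\rfloor)$. Since $\ln(1+\gamma/2)\ge\gamma/3$, there are at most $(3/\gamma)(3L/\gamma)$ groups. For $i\ne j$ in one group, $r_j\le r_i+\gamma/2$ and $s_i/s_j\le1+\gamma/2$. Also $0\le p_i/s_i\le1$. Therefore
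$$w^j\cdot x^i\le r_j+\frac{p_i}{s_j}\le r_i+\frac{p_i}{s_i}+\gamma\le w^i\cdot x^i-\gamma .$$
So each group is a $\gamma$-niche family and has at most $N$ members.
\end{proof}

The second lemma converts an additive guarantee into an approximation ratio.

\begin{lemma}\label{lem:combine}
Let $R_1\ge0$ satisfy $R_1\ge(1-\lambda)\OPT-20\gamma\mu/\lambda$, and let $R_2\ge B/4$. If $\eps\le1$, then $R_1\ge\OPT/(1+\eps)$. If $\eps>1$, then $\frac34R_1+\frac14R_2\ge\OPT/(1+\eps)$.
\end{lemma}
\begin{proof}
By Equation \ref{eq:welfare}, $20\gamma\mu/\lambda\le\eps B/25$. If $\eps\le1$, then $R_1\ge(1-\eps/2)\OPT\ge\OPT/(1+\eps)$. If $\eps>1$, then $\lambda=1/4$ and
$$\OPT\le\tfrac43R_1+\tfrac{16\eps}{75}R_2\le(1+\eps)\big(\tfrac34R_1+\tfrac14R_2\big).\qedhere$$
\end{proof}

The quantity $R_2$ will come from the following two claims, which are proved in Appendix \ref{app}.

\begin{claim}\label{clm:price}
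With $t\ge64H(1+\log_2H)$ samples, the empirically best uniform price among the powers of 2 in $[1,H]$ has expected revenue at least $B/4$.
\end{claim}

\begin{claim}\label{clm:menu}
Some menu of size at most $2N_\cV(1/2)$ has revenue at least $B/4$.
\end{claim}

\subsection{The Sampling Mechanism}

Mechanism \ref{mech} defines the learner. It does not use $\cV$, and its running time is polynomial in the size of its input.

\begin{algorithm}[htbp]
\floatname{algorithm}{Mechanism}
\caption{The Discounted Empirical Menu}\label{mech}
\begin{algorithmic}[1]
\REQUIRE Samples $v^1,\dots,v^t$ and the parameters $H$ and $\eps$.
\STATE Maximize $\sum_ip_i$ over lotteries $x^i$ and prices $p_i\ge0$, subject to $v^i\cdot x^i-p_i\ge\max\{0,\ v^i\cdot x^j-p_j\}$ for all $i,j$. Let $\hat\cM$ be the menu with entries $(x^i,p_i)$.
\STATE If $\eps\le1$, output $\hat\cM^\lambda$.
\STATE If $\eps>1$, output $\hat\cM^\lambda$ with probability $3/4$, and the uniform price of Claim \ref{clm:price} otherwise.
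\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:samples}
For any class $\cV$, letting $N=N_\cV(\theta/2000)$, Mechanism \ref{mech} has expected revenue at least $\OPT/(1+\eps)$ with $t=O\big(HLN\theta^{-4}\ln^2(HN/\theta)\big)$ samples.
\end{theorem}

The proof uses two standard facts. A set $F$ of functions \emph{$\gamma$-shatters} points $v^1,\dots,v^n$ if there are reals $c_i$ such that, for every $I\subseteq[n]$, some $f\in F$ has $f(v^i)\ge c_i+\gamma$ for $i\in I$ and $f(v^i)\le c_i-\gamma$ for $i\notin I$.
\begin{itemize}
\item[(F1)] \cite{ABCH}; see also \cite[Chapter 12]{AB}. There is an absolute constant $C_0$ with the following property. Let $\gamma<1/4$, $d\ge1$ and $t\ge2$, and let $F$ be a set of $[0,1]$-valued functions that $\gamma$-shatters no more than $d$ points. Then the restriction of $F$ to any $t$ points has an $\ell_\infty$-cover $A\subseteq[0,1]^t$ of radius $4\gamma$ with $\ln|A|\le C_0\,d\ln^2(t/\gamma)$.
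\item[(F2)] \cite[Chapter 26]{SSBD}. Let $\xi_1,\dots,\xi_t$ be independent uniform signs, and let $\hat\bE$ denote the average over $t$ independent samples $v^i$. For a set of uniformly bounded functions $u$, both $\bE\sup_u(\hat\bE u-\bE u)$ and $\bE\sup_u(\bE u-\hat\bE u)$ are at most $\frac2t\bE\sup_u\sum_i\xi_iu(v^i)$. For finite $A\subseteq\bR^t$, we have $\bE\max_{a\in A}\sum_i\xi_ia_i\le\sqrt{2\ln|A|}\,\max_{a\in A}\|a\|_2$.
\end{itemize}
Utilities are continuous in the entries. So the suprema below can be taken over menus with rational entries, and they are measurable.

\begin{lemma}\label{lem:uniform}
If $t\ge2C_0Hd\gamma^{-2}\ln^2(t/\gamma)$ and $t\ge2$, then both $\bE\sup_\cM(\hat\bE u_\cM-\bE u_\cM)$ and $\bE\sup_\cM(\bE u_\cM-\hat\bE u_\cM)$ are at most $10\gamma\mu$.
\end{lemma}
\begin{proof}
Suppose that the functions $f_\cM$ $\gamma$-shatter $v^1,\dots,v^n\in\cV_H$ with witnesses $c_i$. Then $r_i=c_i-\gamma\in[0,1]$. Take a menu that realizes $I=\{i\}$, and let $(x^i,p_i)$ be the entry that $v^i$ chooses in it. These entries satisfy the hypothesis of Lemma \ref{lem:private}, so $n\le d$.

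Now fix the samples, write $s_i=\|v^i\|$, and take the cover $A$ given by (F1). We have $u_\cM(v^i)=s_if_\cM(v^i)$ and $s_i^2\le Hs_i$. By the second part of (F2),
$$\frac1t\,\bE_\xi\sup_\cM\sum_i\xi_iu_\cM(v^i)\le\frac{4\gamma}{t}\sum_is_i+\frac1t\sqrt{2C_0\,d\ln^2(t/\gamma)\,H\sum_is_i}\ .$$
By Jensen's inequality, the expectation of the right side over the samples is at most $4\gamma\mu+\gamma\sqrt\mu\le5\gamma\mu$. The first part of (F2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:samples}]
Some $t$ of the stated order satisfies the hypotheses of Lemma \ref{lem:uniform} and Claim \ref{clm:price}. Let $\Delta$ be the sum of the two suprema in Lemma \ref{lem:uniform}, so that $\bE\Delta\le20\gamma\mu$. Fix any menu $\cM$. The entries that the samples choose in $\cM$ are feasible for the linear program, so $\hat\bE p_{\hat\cM}\ge\hat\bE p_\cM$. Using both inequalities of Lemma \ref{lem:discount},
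$$\frac{\Rev(\hat\cM^\lambda;\cD)}{1-\lambda}\ \ge\ \bE_{v\sim\cD}\,\varphi^\lambda_{\hat\cM}(v)\ \ge\ \hat\bE\varphi^\lambda_{\hat\cM}-\frac\Delta\lambda\ \ge\ \hat\bE p_{\hat\cM}-\frac\Delta\lambda\ \ge\ \hat\bE p_\cM-\frac\Delta\lambda .$$
Take the expectation over the samples and then the supremum over $\cM$. This gives $\bE\,\Rev(\hat\cM^\lambda;\cD)\ge(1-\lambda)\OPT-20\gamma\mu/\lambda$. The theorem follows from Claim \ref{clm:price} and Lemma \ref{lem:combine}.
\end{proof}

\subsection{Small Menus}

To shrink a menu, we keep only the entries chosen by a few random types.

\begin{theorem}\label{thm:menus}
For any class $\cV$, we have $\MC(\cV,H,\eps)=O\big(L\theta^{-3}N_\cV(\theta/2000)\big)$.
\end{theorem}
\begin{proof}
Take $\cM$ with $\Rev(\cM;\cD)\ge\OPT-\gamma\mu/\lambda$. Let $\tilde\cD$ have density $\|v\|/\mu$ with respect to $\cD$. Let $k=\lfloor d/\gamma\rfloor$, draw $v^0,\dots,v^k$ independently from $\tilde\cD$, and let $e_i$ be the entry that $v^i$ chooses in $\cM^\lambda$.

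Call $i$ \emph{lonely} if the null entry and all $e_j$ with $j\ne i$ give $v^i$ a utility below $u_{\cM^\lambda}(v^i)-2\gamma\|v^i\|$. Lemma \ref{lem:private} applies to the lonely indices with $r_i=f_{\cM^\lambda}(v^i)-2\gamma\ge0$, so there are at most $d$ of them. By symmetry, index 0 is lonely with probability at most $d/(k+1)\le\gamma$.

Let $\cM_1\subseteq\cM$ consist of the null entry and the undiscounted versions of $e_1,\dots,e_k$. Then $\bE[f_{\cM^\lambda}(v^0)-f_{\cM_1^\lambda}(v^0)]\le3\gamma$. So for some choice of $v^1,\dots,v^k$,
$$\bE_{v\sim\cD}\big[u_{\cM^\lambda}(v)-u_{\cM_1^\lambda}(v)\big]\le3\gamma\mu .$$
Since $u_{\cM_1}\le u_\cM$, we get $\bE_\cD\,\varphi^\lambda_{\cM_1}\ge\bE_\cD\,\varphi^\lambda_\cM-3\gamma\mu/\lambda$. By Lemma \ref{lem:discount}, $\Rev(\cM_1^\lambda;\cD)\ge(1-\lambda)\OPT-4\gamma\mu/\lambda$. By Lemma \ref{lem:combine}, the better of $\cM_1^\lambda$ and the menu of Claim \ref{clm:menu} earns at least $\OPT/(1+\eps)$. Both have size at most $d/\gamma$.
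\end{proof}

Dividing $\eps$ by $2000^2$ divides $\theta$ by at least $2000^2$. So Theorems \ref{thm:lower}, \ref{thm:samples} and \ref{thm:menus} imply that each complexity measure bounds the other.

\begin{corollary}\label{cor:equiv}
Let $\eps'=\eps/2000^2$. For any class $\cV$,
\begin{align*}
\MC(\cV,H,\eps)&\le{\rm poly}(L/\beps)\cdot\SC(\cV,H,\eps'),\\
\SC(\cV,H,\eps)&\le{\rm poly}(H/\beps)\cdot\tilde O\big(\MC(\cV,H,\eps')\ln(2m)\big).
\end{align*}
\end{corollary}

The logarithm in $m$ cannot be dropped. Suppose the items are the nonempty bundles of $g$ goods, and each type wants one particular good. The niche number is $g$. However, $1+\log_{1+\eps}H$ entries suffice: round each good's optimal price down to a power of $1+\eps$, and sell all goods with the same rounded price as one bundle at that price.

\section{The Complexity for Monotone Valuations}

Let $\cV^{\rm mon}_m$ be the class of nonzero valuations with $v_1\le\dots\le v_m$.

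\begin{theorem}\label{thm:monotone}
There is an absolute constant $C$ such that, whenever $\theta\le1/C$ and $m\ge2^{C\eps}\theta^{-2}$,
$$\SC(\cV^{\rm mon}_m,H,\eps)=m^{\Theta(1/\theta)}\qquad\mbox{and}\qquad\MC(\cV^{\rm mon}_m,H,\eps)=m^{\Theta(1/\theta)},$$
with absolute implied constants. For $H\ge4$, the same holds when priors are restricted to monotone valuations in $[1,H]^m$.
\end{theorem}

We first compute the niche number. The difficulty is that a type whose value rises earlier likes every lottery at least as much. We therefore pair the rises, so that being earlier in one block means being later in another.

\begin{lemma}\label{lem:monotone}
We have $N_{\cV^{\rm mon}_m}(\delta)\le m^{1/\delta}$. If $\delta\le1/8$ and $m\ge4/\delta^2$, then $N_{\cV^{\rm mon}_m}(\delta)\ge m^{1/(64\delta)}$.
\end{lemma}
\begin{proof}
For a monotone $w$ with $w_m=1$, record the indices $\min\{j:w_j\ge l\delta\}$ for $l=1,\dots,\lfloor1/\delta\rfloor$. Two valuations with the same record differ by less than $\delta$ in every coordinate, so they cannot belong to one $\delta$-niche family. This proves the upper bound.

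For the lower bound, let $r=\lfloor1/(8\delta)\rfloor\ge1/(16\delta)$ and $q=\lfloor m/(2r)\rfloor\ge\lfloor4\delta m\rfloor\ge4\sqrt m$. Split the first $2rq$ items into $2r$ consecutive blocks of size $q$. A word $a\in[q]^r$ \emph{marks} one item in each block: position $a_l$ in block $2l-1$, and position $q+1-a_l$ in block $2l$. Let $w^a_j$ be the fraction of marked items with index at most $j$. Let $x^a$ be uniform over the marked items.

Let $j$ be the item that $a$ marks in some block, and let $b$ be another word. Then $w^a_j-w^b_j$ equals $1/(2r)$ if $b$ marks a later item in this block, and it equals 0 otherwise. If $a_l\ne b_l$, this happens in exactly one of the blocks $2l-1$ and $2l$. Hence
$$w^a\cdot x^a-w^b\cdot x^a=\frac{|\{l:a_l\ne b_l\}|}{4r^2}.$$
At most $2^rq^{r/2}$ words lie within Hamming distance $r/2$ of a given word. So we can greedily choose at least $(q/4)^{r/2}\ge m^{r/4}$ words with pairwise distance at least $r/2$. Their valuations form a niche family with margin $1/(8r)\ge\delta$.
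\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
By Lemma \ref{lem:monotone}, the niche numbers at scales $2000\,\theta$ and $\theta/2000$ are both $m^{\Theta(1/\theta)}$, with implied constants that do not depend on $C$. We check that the other factors in Theorems \ref{thm:lower}, \ref{thm:samples} and \ref{thm:menus} are negligible. We have $\ln H\le L\le\eps/\theta\le(\log_2m)/(C\theta)$, and $L\le H$. Also $1/\beps$, $1/\theta$ and $\ln(2m)$ are each at most $m\le m^{1/(C\theta)}$. So these factors contribute $m^{O(1/(C\theta))}$, and the factors logarithmic in $N$ contribute $O(\sqrt N)$. For $C$ large enough, the first statement follows.

Restricting priors to $[1,H]^m$ preserves the upper bounds. For the lower bounds, consider the class of monotone valuations with $v_1\ge v_m/2$. Replacing each $w_j$ by $(1+w_j)/2$ turns a $2\delta$-niche family of $\cV^{\rm mon}_m$ into a $\delta$-niche family of this class. Apply Theorem \ref{thm:lower} to it with $H/2$ in place of $H$, which at most doubles $\theta$. Multiplying all values by 2 then puts the hard priors in $[1,H]^m$.
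\end{proof}

Taking $H=m\to\infty$ and $\theta$ a small constant gives $\eps=\theta(1+\ln H)$ and complexity $m^{\Omega(1/\theta)}$. Thus no fixed polynomial in $m$ and $H$ achieves an $o(\log H)$-approximation.

\section{Applications: Other Valuation Classes}

\subsection{Decreasing Marginal Values}

Let item $j$ stand for $j$ units of one good. Let $\cV^{\rm con}_m$ consist of the monotone valuations whose increments $v_j-v_{j-1}$ are non-increasing, where $v_0=0$.

\begin{theorem}\label{thm:concave}
There is an absolute constant $C$ such that, whenever $\theta\le1/C$ and $\log_2m\ge2^{C\eps}\theta^{-4}$, the sample and menu complexities of $\cV^{\rm con}_m$ are both $(\log m)^{\Theta(1/\theta)}$.
\end{theorem}
\begin{proof}
Let $b=\log_2m$. It suffices to show that the two relevant niche numbers are $b^{\Theta(1/\theta)}$. The other factors, including $\ln(2m)\le b$, are then absorbed as in the proof of Theorem \ref{thm:monotone}, with $b$ in place of $m$.

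For the upper bound, let $\gamma=\theta/2000$. Let $G$ consist of $m$ and all numbers $\lceil(1+\gamma/2)^l\rceil\le m$ with integer $l\ge0$. Then $|G|\le2+3\gamma^{-1}\ln m=b^{O(1)}$. Each $j\in[m]$ has some $j'\in G$ with $j'\le j\le(1+\gamma/2)j'$. For normalized $w\in\cV_m^{\rm con}$, concavity gives $w_{j'}\le w_j\le w_{j'}+\gamma/2$. In the lotteries of a $\gamma$-niche family, move the mass of each $j$ to $j'$. This yields a $(\gamma/2)$-niche family of monotone valuations on $G$. By Lemma \ref{lem:monotone}, its size is at most $|G|^{2/\gamma}$.

For the lower bound, let $\delta=2000\,\theta$, $Q=\lceil1/\delta\rceil$ and $m'=\lfloor\log_Qm\rfloor$. Since $\log_2Q\le1/\theta\le b^{1/4}$, we have $m'\ge\sqrt b\ge\theta^{-2}$. For a normalized $w\in\cV^{\rm mon}_{m'}$, with $w_0=0$, define
$$\hat w_j=\sum_{l=1}^{m'}(w_l-w_{l-1})\min\{j/Q^l,1\}\qquad\mbox{for }j\in[m].$$
Then $\hat w\in\cV^{\rm con}_m$, $\|\hat w\|=1$ and $w_l\le\hat w_{Q^l}\le w_l+\delta$. Identifying item $l$ with quantity $Q^l$ therefore maps a $2\delta$-niche family to a $\delta$-niche family. By Lemma \ref{lem:monotone}, there is one of size at least $(m')^{1/(128\delta)}$.
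\end{proof}

\subsection{Single-Minded Buyers}

Let $\preceq$ be a partial order on the items, and let $k$ be the size of its largest antichain. A single-minded type has the form $v_j=s\cdot{\bf I}_{j\succeq l}$ for some item $l$ and some $s>0$ \cite{DGSSW}. The FedEx problem \cite{FGKK} is the case $k=1$.

\begin{theorem}
For single-minded buyers, $\beps k/(2L)\le\SC\le O\big(kHL\theta^{-4}\ln^2(kH/\theta)\big)$ and $\MC=O(kL\theta^{-3})$, regardless of the number of items.
\end{theorem}
\begin{proof}
If $l\preceq l'$, then the normalized type for $l$ is pointwise at least the one for $l'$, so they cannot belong to one niche family. Conversely, an antichain gives a 1-niche family, in which the lottery of type $l$ is item $l$. So the niche number is $k$ at every scale, and Theorems \ref{thm:lower}, \ref{thm:samples} and \ref{thm:menus} apply.
\end{proof}

\subsection{Submodular Valuations}

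Finally, let the items be the nonempty bundles of $g$ goods. Consider the class of nonzero, non-decreasing submodular set functions with $v(\emptyset)=0$.

\begin{theorem}
There is an absolute constant $C$ such that, for fixed $H$ and $\eps$ with $\theta\le1/C$, the sample and menu complexities of this class are both $2^{2^{\Theta(g)}}$ as $g\to\infty$.
\end{theorem}
\begin{proof}
Rounding each coordinate down to a multiple of $\delta$ shows that $N(\delta)\le(1+1/\delta)^{2^g}$. By Theorems \ref{thm:lower}, \ref{thm:samples} and \ref{thm:menus}, it remains to find a niche family of size $2^{2^{\Omega(g)}}$ with constant margin.

Let $R=\lfloor g/20\rfloor$. Greedily choose a collection $\cA$ of $2^{\Omega(g)}$ bundles at Hamming distance more than $2R$ from one another, from $\emptyset$ and from $[g]$. For $\cB\subseteq\cA$, define
$$v^\cB(S)=3g|S|-|S|^2+\sum_{A\in\cB}\max\{0,\ R-|S\triangle A|\}^2 .$$
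On any two-dimensional face of the Boolean cube, at most one term of the sum is not identically zero. Such a term has first differences of absolute value at most $2R$, and mixed second differences of absolute value at most 2. The function $3g|S|-|S|^2$ has first differences at least $g$ and mixed second differences equal to $-2$. So $v^\cB$ is non-decreasing and submodular, with $v^\cB(\emptyset)=0$ and $\|v^\cB\|=2g^2$.

For independent uniform subsets $\cB,\cB'$ of $\cA$, Hoeffding's inequality gives $\Pr[|\cB\setminus\cB'|<|\cA|/8]\le e^{-|\cA|/32}$. So there are $2^{\Omega(|\cA|)}$ subsets with $|\cB\setminus\cB'|\ge|\cA|/8$ for all ordered pairs of distinct members. Let $x^\cB$ be uniform over $\cB$. Then $(v^\cB-v^{\cB'})\cdot x^\cB=R^2|\cB\setminus\cB'|/|\cB|\ge R^2/8$. After normalization the margin is at least $R^2/(16g^2)=\Omega(1)$.
\end{proof}

\appendix
\section{Missing Proofs for Section \ref{sec:upper}}\label{app}

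\noindent{\bf Claim \ref{clm:price}} (restated){\bf.} {\em With $t\ge64H(1+\log_2H)$ samples, the empirically best uniform price among the powers of 2 in $[1,H]$ has expected revenue at least $B/4$.}

\begin{proof}
One of these prices earns at least $B/2$. The empirical revenue of a price $p\le H$ has variance at most $p^2\Pr[\|v\|\ge p]/t\le HB/t\le HB^2/t$. Let $Z$ be the largest absolute estimation error among the at most $1+\log_2H$ prices. Then $\bE Z^2\le B^2/64$, so $\bE Z\le B/8$. The selected price earns at least $B/2-2Z$.
\end{proof}

\noindent{\bf Claim \ref{clm:menu}} (restated){\bf.} {\em Some menu of size at most $2N_\cV(1/2)$ has revenue at least $B/4$.}

\begin{proof}
Let $p$ be a best uniform price, and let $k=2N_\cV(1/2)$. Draw $v^0,\dots,v^k$ independently from $\cD$ conditioned on $\|v\|\ge p$. Let $y^i$ be the lottery that gives the first best item of $v^i$ with certainty. Call $i$ \emph{unserved} if $v^i\cdot y^j<\|v^i\|/2$ for all $j\ne i$. After normalization, the unserved types form a $\frac12$-niche family with lotteries $y^i$. By symmetry, index 0 is unserved with probability at most $1/2$.

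Hence, for some choice of $y^1,\dots,y^k$, at least half of the conditional distribution values one of these lotteries at $p/2$ or more. Offering each of them at price $p/2$ earns at least $\frac p2\cdot\frac12\Pr[\|v\|\ge p]=B/4$.
\end{proof}

\end{document}
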